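\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{condition}[proposition]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Optimal importance sampling for multiscale diffusions in every environment and at every scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider slow-fast stochastic differential equations with noise intensity $\eps$, fast scale $\delta$, and coefficients that depend on an environment. Under a divergence-form condition, we construct importance sampling schemes that are logarithmically optimal for every environment, uniformly in $\delta>0$. Stationarity, ergodicity and smooth subsolutions are not needed. The change of measure comes from linear cell problems and a finite recursion. For a given accuracy in the exponent, the number of cell problems and the size of the recursion are independent of $\eps$ and $\delta$. We also determine when the corrector-based scheme of Spiliopoulos is efficient. For media in $\R^n$ generated by independent variables, we compute the exact exponent of its second moment when $(\eps/\delta)^n/\log(1/\delta)\to\infty$, and we show that this condition is sharp. For general ergodic media, its published efficiency bound can fail for any prescribed $\delta(\eps)$ with $\eps/\delta\to\infty$.
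\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the simulation of rare events for small noise diffusions in a rapidly varying environment. Let $\eps,\delta>0$ and put $\ell=\eps/\delta$. The slow component $X\in\R^m$ and the fast component $Y\in\R^n$ start at $(x_0,y_0)$ and solve, on $[0,T]$,
\begin{equation}\label{main}
\begin{aligned}
dX_t&=[\ell\, b(Y_t)+c(X_t,Y_t)]\,dt+\sqrt\eps\,\sigma(X_t,Y_t)\,dW_t,\\
dY_t&=\frac1\delta[\ell f(Y_t)+g(X_t,Y_t)]\,dt+\frac{\sqrt\eps}{\delta}\,\tau(Y_t)\,dW_t .
\end{aligned}
\end{equation}
Here $W$ is a $\kappa$-dimensional Wiener process. The coefficients depend on an environment $\gamma$, which is fixed during the simulation and omitted from the notation. We want to estimate
\[
\theta=\E\, e^{-h(X_T)/\eps}\qquad\text{or}\qquad\theta=\P(X_T\in A).
\]
An unbiased estimator with second moment $Q$ needs about $Q/\theta^2$ samples. It is called \emph{logarithmically optimal} if $\eps\log(Q/\theta^2)\to0$.

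Dupuis and Wang \cite{DW} showed how to obtain efficient changes of measure from subsolutions of a Hamilton--Jacobi--Bellman (HJB) equation. For periodic coefficients, the subsolution has to be combined with a cell problem \cite{DSW,S13}. Slow-fast systems with fixed noise are treated in \cite{HSWZ}. For random media and $\delta=\eps$, quenched large deviations follow from the homogenization results of \cite{KRV,LS,AT}. An annealed one-dimensional result for $\delta=\eps^s$, $s>3$, is proved in \cite{CL}.

The closest work, and our starting point, is that of Spiliopoulos \cite{S}; see also the survey \cite{S17}. It treats stationary ergodic media with $\ell\to\infty$. Its change of measure is built from the corrector and a smooth subsolution $\bar U$ of the homogenized HJB equation, whose solution we call $G$. Theorem 4.1 of \cite{S} states that, for almost every $\gamma$,
\begin{equation}\label{claim}
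\liminf_{\eps\to0}-\eps\log Q\ \ge\ G(0,x_0)+\bar U(0,x_0).
\end{equation}
We prove three results.
\begin{enumerate}
\item \emph{An optimal scheme for all scales and environments} (Theorem \ref{T:main}). For bounded Lipschitz $h$, a scheme with time step $\Delta\ge\eps$ satisfies
\[
\eps\log\frac Q{\theta^2}\le C\Big(\Delta^{1/3}+\frac\eps\Delta\log\frac1\Delta\Big).
\]
The constant is independent of $\delta$ and of the environment, so all three regimes $\ell\to\infty$, $\ell\asymp1$ and $\ell\to0$ are covered. The number of cell problems is polynomial in $1/\Delta$. The exponent $\eps\log\theta$ need not have a limit.
\item \emph{The exact performance of the scheme of \cite{S}} (Theorem \ref{T:pos}). For media generated by independent variables, if $\ell^n/\log(1/\delta)\to\infty$, then $-\eps\log Q$ converges to an explicit limit, and \eqref{claim} holds.
\item \emph{Sharpness} (Theorem \ref{T:neg}). If $\ell^n/\log(1/\delta)\not\to\infty$, then \eqref{claim} fails in an i.i.d.\ medium. For every $\delta(\eps)$ with $\ell\to\infty$, it fails in some mixing medium. In both cases $Q/\theta^2$ is exponentially large along a sequence.
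\end{enumerate}
Thus Theorem 4.1 of \cite{S}, and the large deviations principle \cite[Theorem 3.5]{SQ} on which it rests, are not correct in the stated generality. The reason is that, with probability $e^{-O(1/\eps)}$, the fast process can reach any ball of radius $\ell$ within distance $1/\delta$ and stay there. Ergodicity does not make all these balls typical. Our scheme avoids the difficulty by treating $\delta Y$ as a second macroscopic variable.

The role of atypical regions of logarithmic volume is known for Brownian motion in a random potential or scenery \cite{MW,AC}, and our counterexample uses that mechanism. Other failures of changes of measure suggested by large deviations appear in \cite{GW}. In the proof of Theorem \ref{T:main} we use Krylov's method of shaking the coefficients \cite{Kr} and a defensive mixture \cite{He}. The proof of Theorem \ref{T:pos} uses the compactness method of Avellaneda and Lin \cite{AL}, concentration for the regularized corrector in the spirit of \cite{Yu,ASm}, and the semimartingale approach to large deviations of \cite{LP}.

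Section \ref{S:not} gives the assumptions and Section \ref{S:pre} the preliminaries. Section \ref{S:main} contains the new scheme and the main theorem. Section \ref{S:corr} treats the corrector-based scheme, and Section \ref{S:ex} gives the counterexamples. The auxiliary lemmas are proved in the appendices.

\section{Notation and assumptions on the environment}\label{S:not}

Fix $\Lambda\ge1$ and write $L=f\cdot\nabla+\frac12\operatorname{tr}(\tau\tau^T\nabla^2)$. The following two conditions concern a single environment and are assumed throughout.

\begin{condition}\label{C1}
The functions $b,c,\sigma,f,g,\tau$ are bounded by $\Lambda$ and $\Lambda$-Lipschitz, and $\tau\tau^T\ge\Lambda^{-1}\mathrm{Id}$.
\end{condition}

\begin{condition}\label{C2}
There are a function $\mu\ge\Lambda^{-1}$, an $n\times n$ matrix field $a$ and an $n\times m$ matrix field $\beta$, all locally Lipschitz in $y$ and bounded by $\Lambda$, such that
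\[
\mu L=\nabla\cdot(a\nabla\,\cdot\,),\qquad \mu b=\nabla\cdot\beta .
\]
\end{condition}

The matrix $a$ need not be symmetric. It is uniformly elliptic, because $a+a^T=\mu\tau\tau^T$. The first identity is the divergence-form condition of \cite{S} with a skew-symmetric stream matrix. The second is stronger than the assumption $b\in\mathcal H^{-1}$ of \cite{S}, since $\beta$ is bounded. It holds if $b=0$, and also if $b=f$, with $\beta=a$. Langevin dynamics in a bounded smooth rough potential is therefore included.

If $\ell$ stays bounded and $\tau$ has Lipschitz derivatives, Condition \ref{C2} can be dropped. Indeed, take $\mu=1$, $a=\frac12\tau\tau^T$, $\beta=0$, and absorb $\ell b$ into $c$ and $\ell(f-\nabla\cdot a)$ into $g$.

The next condition is used only for the corrector-based scheme. Let $\gamma=(\upsilon,\omega)$ have law $\nu$, where $\omega=(\omega_i)_{i\in\Z^n}$ is i.i.d.\ in a standard Borel space and $\upsilon$ is independent and uniform on $[0,1)^n$. A \emph{local field} is a bounded measurable field $\Phi(y+\upsilon,\omega)$ such that $\Phi(y+k,\omega)=\Phi(y,\omega_{k+\cdot})$ for $k\in\Z^n$, and $\Phi(y,\omega)$ depends only on the $\omega_i$ with $|i-y|\le\Lambda$. Local fields are stationary and ergodic.

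\begin{condition}\label{C3}
Conditions \ref{C1} and \ref{C2} hold for every $\gamma$. For each $x$, the coefficients of \eqref{main} and $\mu,a,\beta$ are local fields.
\end{condition}

Unless stated otherwise, $C$ denotes a constant that depends only on $m,n,\kappa,\Lambda,T$ and on the supremum and Lipschitz norms of $h$. We write $Z=\delta Y$ and $z_0=\delta y_0$, and we assume $\eps\le1/2$.

\section{Preliminaries on importance sampling}\label{S:pre}

\subsection{The corrector-based change of measure}
An adapted control $u$ defines
\begin{equation}\label{girs}
\frac{d\bar\P}{d\P}=\exp\Big\{\frac1{\sqrt\eps}\int_0^Tu\cdot dW-\frac1{2\eps}\int_0^T|u|^2dt\Big\},
\qquad Q=\E\Big[e^{-2h(X_T)/\eps}\frac{d\P}{d\bar\P}\Big].
\end{equation}
The estimator $e^{-h(X_T)/\eps}d\P/d\bar\P$, sampled under $\bar\P$, is unbiased and has second moment $Q\ge\theta^2$.

In a stationary ergodic medium, let $\chi_\rho$ be the bounded solution of $\rho\chi_\rho-L\chi_\rho=b$. As $\rho\to0$, the Jacobian $\nabla\chi_\rho(0)$ converges in $L^2(\nu)$ to a limit $\Xi$ (see \cite{JKO} and \cite[Section 2]{S}). With $\pi=\mu\,\nu/\E^\nu\mu$, put
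\[
r(x)=\E^\pi[c+\Xi g],\qquad q(x)=\E^\pi[(\sigma+\Xi\tau)(\sigma+\Xi\tau)^T],\qquad H(x,p)=r(x)\cdot p-\tfrac12p\cdot q(x)p .
\]
The functions $r,q$ are bounded and Lipschitz. As in \cite{S}, we assume that $q(x)$ is invertible. Set
\[
S(\phi)=\frac12\int_0^T(\dot\phi-r(\phi))\cdot q(\phi)^{-1}(\dot\phi-r(\phi))\,dt,\qquad G(0,x_0)=\inf_\phi\{S(\phi)+h(\phi_T)\},
\]
where $S(\phi)=\infty$ unless $\phi$ is absolutely continuous with $\phi_0=x_0$.

Call $\bar U\in C^{1,2}([0,T]\times\R^m)$ \emph{regular} if $\nabla_x\bar U$ and $\nabla_x^2\bar U$ are bounded. It is a \emph{subsolution} if $\partial_t\bar U+H(x,\nabla_x\bar U)\ge0$ and $\bar U(T,\cdot)\le h$. The control of \cite{S} is
\begin{equation}\label{ucorr}
u=-\Sigma^T\nabla_x\bar U(t,X_t),\qquad \Sigma=\sigma(X_t,Y_t)+\nabla\chi_\rho(Y_t)\tau(Y_t),
\end{equation}
with $\rho=\delta^2/\eps$.

\subsection{Frozen dynamics}
Let $W^0$ be a Wiener process under a reference measure $\P^0$, and let $Y$ solve the second equation of \eqref{main} with $g=0$ and $W=W^0$. Put $v=\tau^T(\tau\tau^T)^{-1}g$. For an adapted $\R^m$-valued process $\xi$, define
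\begin{align*}
D_t[\xi]&=\int_0^t[\ell b(Y_s)+(c-\sigma v)(\xi_s,Y_s)]\,ds+\sqrt\eps\int_0^t\sigma(\xi_s,Y_s)\,dW^0_s,\\
J_t[\xi]&=\frac12\int_0^t|v(\xi_s,Y_s)|^2ds-\sqrt\eps\int_0^tv(\xi_s,Y_s)\cdot dW^0_s .
\end{align*}
Let $\P^\xi$ have density $e^{-J_t[\xi]/\eps}$ with respect to $\P^0$ up to time $t$. By Girsanov's theorem, under $\P^\xi$ the pair $(D[\xi],Y)$ solves \eqref{main} with $\xi$ in place of $X$ inside the coefficients. Let $X$ solve $X=x_0+D[X]$. Then we may take $\P=\P^X$, and
\begin{equation}\label{F}
\theta=\E^0e^{-F/\eps},\qquad F=h(X_T)+J_T[X].
\end{equation}

For a constant $\xi$, write $D_t=D_t[\xi]$, and let $\E^\xi_z$ refer to $Z_0=z$. For $p\in\R^m$, the function
\[
\psi(t,y)=\E^\xi_{\delta y}\big[e^{-p\cdot D_t/\eps}\varphi(Z_t)\big]=\int k_t(\delta y,z')\varphi(z')\,dz'
\]
solves the linear \emph{cell problem}
\begin{equation}\label{cell}
\eps\partial_t\psi=\ell^2L\psi+\ell(g-\tau\sigma^Tp)\cdot\nabla\psi+\big(\tfrac12|\sigma^Tp|^2-p\cdot(\ell b+c)\big)\psi,\qquad\psi(0,y)=\varphi(\delta y).
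\end{equation}
Here the coefficients are evaluated at $(\xi,y)$, and $k$ is the fundamental solution in the variable $z$.

The next three lemmas are proved in Appendix \ref{A}. Their constants do not depend on $\delta$.

\begin{lemma}\label{L:gauss}
Let $\xi$ be constant and $s,t>0$. Then
\begin{equation}\label{harn}
k_t(z_1,z_1')\le k_{t+2s}(z,z')\exp\Big\{C\Big(1+\frac st+\frac{(1+|p|^2)s}\eps+\frac{|z-z_1|^2+|z'-z_1'|^2}{\eps s}\Big)\Big\},
\end{equation}
\begin{equation}\label{gauss}
\E^\xi_z\exp\Big\{\frac{|D_t|^2+|Z_t-z|^2}{C\eps t}\Big\}\le Ce^{Ct/\eps}.
\end{equation}
The bound \eqref{gauss} also holds under $\P^0$, and with $\ell\int_0^tb(Y_s)ds$ in place of $D_t$.
\end{lemma}

For a random variable $F$, let $\|F\|$ be its norm in $L^{1/\eps}(\P^0)$, and let $\mathcal L(F)=-\eps\log\E^0e^{-F/\eps}$.

\begin{lemma}\label{L:comp}
If $\E^0e^{2|F_i|/\eps}\le e^{K/\eps}$ for $i=1,2$, then $|\mathcal L(F_1)-\mathcal L(F_2)|\le e^{2K}\|F_1-F_2\|$.
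\end{lemma}

\begin{lemma}\label{L:stab}
Let $\eps\le\Delta=T/N\le1$, let $\Delta'\in\{\Delta,\Delta+2\Delta^2\}$, and put $s_k=k\Delta'$. Let $\xi$ be adapted and constant on each $[s_k,s_{k+1})$, and let $\hat X=\hat x+D[\xi]$. Suppose that $|\hat x-x_0|\le\eta$ and $|\xi_{s_k}-\hat X_{s_k}|\le\eta$ for $k<N$. Then
\[
\|\hat X_{s_N}-X_T\|+\|J_{s_N}[\xi]-J_T[X]\|\le C(\eta+\sqrt\Delta).
\]
Moreover, $\mathcal R=\sum_{k<N}\big(|\hat X_{s_{k+1}}-\hat X_{s_k}|^2+|Z_{s_{k+1}}-Z_{s_k}|^2\big)$ satisfies $\E^0e^{\mathcal R/(C\eps\Delta)}\le e^{C/\eps}$ and $\|\mathcal R\|\le C\Delta$.
\end{lemma}

\section{Statement and proof of the main result}\label{S:main}

Let $\Delta=T/N$, $t_k=k\Delta$ and $M=\Delta^{-2/3}$. The variables $\xi,\xi'$ range over the lattice $x_0+\Delta^2\Z^m$, and $i,j$ over $z_0+\Delta^2\Z^n$. The variable $p$ ranges over
\[
\mathcal P=\{p\in\Delta^2\Z^m:|p|\le\Delta^{-1/3}\}.
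\]
Write $[\,\cdot\,]$ for the nearest lattice point, with ties broken by a fixed rule, and let $\square_j=\{z:[z]=j\}$. Choose a smooth function $0\le\varphi_j\le1$ that equals one on $\square_j$ and vanishes outside the concentric cube of twice the side.

Let $\psi_{\xi,p,j}$ solve \eqref{cell} with $\varphi=\varphi_j$, and tabulate
\[
I(\xi,p,i,j)=-\eps\log\sup_{\delta y\in\square_i}\psi_{\xi,p,j}(\Delta,y).
\]
Starting from $U_N(\xi,i)=h(\xi)$, define
\begin{equation}\label{rec}
\begin{aligned}
w_k(\xi,p,j)&=\min_{|\xi'-\xi|\le1}\big\{U_{k+1}(\xi',j)-p\cdot(\xi'-\xi)+M|\xi'-\xi|^2\big\},\\
U_k(\xi,i)&=\|h\|_\infty\wedge\min_{|j-i|\le1}\ \max_{p\in\mathcal P}\big\{I(\xi,p,i,j)+w_k(\xi,p,j)\big\}.
\end{aligned}
\end{equation}

The change of measure is defined step by step, with $\xi_0=x_0$. On $[t_k,t_{k+1})$, the process $\xi$ equals $\xi_k$. Put
\[
i_k=[Z_{t_k}],\qquad d_k=D_{t_{k+1}}[\xi]-D_{t_k}[\xi],\qquad \xi_{k+1}=[\xi_k+d_k].
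\]
Call step $k$ \emph{bad} if $|\xi_{k+1}-\xi_k|>1$ or $|i_{k+1}-i_k|>1$. Let $p_j$ be a maximizer in \eqref{rec} for $(\xi_k,i_k,j)$, and set
\[
\Psi_k(t,d,y)=e^{-U_k(\xi_k,i_k)/\eps}+\sum_{|j-i_k|\le1}e^{-(w_k(\xi_k,p_j,j)+p_j\cdot d)/\eps}\,\psi_{\xi_k,p_j,j}(t_{k+1}-t,y).
\]
If an earlier step was bad, set $\Psi_k\equiv1$ instead. The process $\Psi_k(t,D_t[\xi]-D_{t_k}[\xi],Y_t)$ is a positive $\P^\xi$-martingale on $[t_k,t_{k+1}]$. Hence
\begin{equation}\label{barP}
\frac{d\bar\P}{d\P^\xi}=\prod_{k<N}\frac{\Psi_k(t_{k+1},d_k,Y_{t_{k+1}})}{\Psi_k(t_k,0,Y_{t_k})}
\end{equation}
defines a probability measure equivalent to $\P$. By It\^o's formula, it is the measure \eqref{girs} for the control
\[
u=v(\xi_k,Y_t)-v(X_t,Y_t)+\eps\,\sigma(\xi_k,Y_t)^T\nabla_d\log\Psi_k+\ell\,\tau(Y_t)^T\nabla_y\log\Psi_k .
\]

\begin{theorem}\label{T:main}
Assume Conditions \ref{C1} and \ref{C2}, and let $h$ be bounded and Lipschitz. There are $C$ and $N_0$, depending only on $m,n,\kappa,\Lambda,T$ and the supremum and Lipschitz norms of $h$, with the following property. For all $N\ge N_0$, $0<\eps\le\Delta$, $\delta>0$ and $(x_0,y_0)$, the scheme \eqref{barP} satisfies
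\[
\eps\log\frac{Q}{\theta^2}\le C\mathcal E,\qquad|U_0(x_0,z_0)+\eps\log\theta|\le C\mathcal E,\qquad\text{where }\ \mathcal E=\Delta^{1/3}+\frac\eps\Delta\log\frac1\Delta .
\]
In particular, it is logarithmically optimal whenever $\Delta\to0$ and $\eps\Delta^{-1}\log(1/\Delta)\to0$, uniformly in $\delta$ and in the environment.
\end{theorem}

\begin{proposition}\label{P:ext}
Assume Conditions \ref{C1} and \ref{C2}, and fix the environment and any function $\delta(\eps)$. Consider either $\theta=\E e^{-h(X_T)/\eps}$ with $h$ bounded and continuous, or $\theta=\P(X_T\in A)$. In the second case, let $A^s$ be the $s$-neighbourhood of $A$, and suppose that
\[
\liminf_{\eps\to0}\eps\log\theta>-\infty,\qquad\lim_{s\to0}\limsup_{\eps\to0}\eps\log\frac{\P(X_T\in A^s)}{\P(X_T\in A)}=0 .
\]
For every $\eta>0$ there are $N$ and a bounded Lipschitz $h'$ such that the measure \eqref{barP} built from $h'$ gives $\limsup_{\eps\to0}\eps\log(Q/\theta^2)\le\eta$. Letting $\eta\to0$ slowly gives a logarithmically optimal scheme.
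\end{proposition}

\begin{remark}
Only lattice points within distance $N$ of $x_0$ and $z_0$ enter the computation. The number of cell problems and the size of \eqref{rec} are therefore at most $N^C$, whatever $\eps$ and $\delta$ are. Like the corrector equation, the cell problems are linear, involve only the fast variable, and do not depend on $h$. The choice $\Delta\asymp(\eps\log(1/\eps))^{3/4}$ gives $\mathcal E\le C(\eps\log(1/\eps))^{1/4}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:main}]
Write $V=-\eps\log\theta=\mathcal L(F)$ and $U_0=U_0(x_0,z_0)$. We will show that
\begin{equation}\label{two}
-\eps\log Q\ge V+U_0-C\mathcal E\qquad\text{and}\qquad U_0\ge V-C\mathcal E .
\end{equation}
Together with $Q\ge\theta^2$, these imply the theorem. The first inequality is the analogue of \eqref{claim}.

\emph{Step 1: the likelihood ratio.} Consider a step that is not preceded by a bad one. By \eqref{rec},
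\[
\Psi_k(t_k,0,Y_{t_k})\le\Delta^{-C}e^{-U_k(\xi_k,i_k)/\eps}.
\]
If the step is not bad, keep only the term $j=i_{k+1}$ in $\Psi_k(t_{k+1},\cdot,\cdot)$, and take $\xi'=\xi_{k+1}$ in the definition of $w_k$. Since $|\xi_{k+1}-\xi_k-d_k|\le C\Delta^2$ and $|p_j|\le\Delta^{-1/3}$, we get
\[
\eps\log\frac{\Psi_k(t_k,0,Y_{t_k})}{\Psi_k(t_{k+1},d_k,Y_{t_{k+1}})}\le U_{k+1}(\xi_{k+1},i_{k+1})-U_k(\xi_k,i_k)+2M|d_k|^2+C\Delta\mathcal E .
\]
If the step is bad, keep only the first term of $\Psi_k$. The left side is then at most $C\Delta\mathcal E$.

Let $\mathcal R$ be as in Lemma \ref{L:stab}, with $\hat x=x_0$ and $\Delta'=\Delta$. Sum over $k$. If no step is bad, the terms $U_k$ telescope to $h(\xi_N)-U_0$. Otherwise they telescope to at most $\|h\|_\infty-U_0$, and $\mathcal R\ge1/4$. In both cases
\begin{equation}\label{LR}
\eps\log\frac{d\P^\xi}{d\bar\P}\le h(\xi_N)-U_0+CM\mathcal R+C\mathcal E .
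\end{equation}

\emph{Step 2: the second moment.} By \eqref{F} and \eqref{LR},
\[
Q=\E^0\Big[e^{-(2F-J_T[\xi])/\eps}\frac{d\P^\xi}{d\bar\P}\Big]\le e^{(C\mathcal E-U_0)/\eps}\,\E^0e^{-F'/\eps},\qquad F'=2F-J_T[\xi]-h(\xi_N)-CM\mathcal R .
\]
The accumulated rounding error satisfies $|\xi_k-\hat X_{t_k}|\le C\Delta$ for $k\le N$. Lemma \ref{L:stab} gives $\|F'-F\|\le C(\sqrt\Delta+M\Delta)\le C\Delta^{1/3}$. Both $F$ and $F'$ satisfy the hypothesis of Lemma \ref{L:comp} with $K=C$, because $h$ and $v$ are bounded and $M\Delta$ is small for $N\ge N_0$. Hence $\mathcal L(F')\ge V-C\Delta^{1/3}$, which proves the first inequality in \eqref{two}.

\emph{Step 3: a smooth comparison function.} Let $\Delta'=\Delta+2\Delta^2$ and $\eta=K\Delta^{1/3}$, where the constant $K$ is fixed below. In this step and the next, $D$ and $Z$ without subscripts are evaluated at time $\Delta'$. For $x\in\R^m$ and $z\in\R^n$, put $V_N(x,z)=h(x)$ and
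\[
e^{-V_k(x,z)/\eps}=\max_{|\xi-x|\le\eta}\E^\xi_z\exp\Big\{-\frac{V_{k+1}(x+D,Z)-M|D|^2}\eps\Big\}.
\]
The maximum is over lattice points. By \eqref{gauss} and Jensen's inequality, $\E^\xi_ze^{M|D|^2/\eps}\le e^{CM\Delta^2/\eps}$. Thus $-\|h\|_\infty-1\le V_k\le\|h\|_\infty$ for $N\ge N_0$.

Let $\bar V_k(x,z)=\int V_k(x+x',z)\varrho_\eta(x')\,dx'$, where $\varrho_\eta$ is a standard mollifier supported in $B_\eta$. Choose $K$, depending only on $m$ and $\|h\|_\infty$, so that
\[
|\nabla_x\bar V_k|\le\tfrac12\Delta^{-1/3},\qquad|\nabla_x^2\bar V_k|\le M .
\]
A lattice point $\xi$ is admissible in the definition of $V_k(\xi+x',z)$ whenever $|x'|\le\eta$. Averaging over $x'$ with H\"older's inequality gives
\begin{equation}\label{super}
\E^\xi_z\exp\Big\{-\frac{\bar V_{k+1}(\xi+D,Z)-M|D|^2}\eps\Big\}\le e^{-\bar V_k(\xi,z)/\eps}.
\end{equation}

Now let $|\hat x-x_0|\le\eta$. Choosing a maximizer at each step produces a process $\xi$ as in Lemma \ref{L:stab}, for which
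\[
V_0(\hat x,z_0)=\mathcal L\Big(h(\hat X_{s_N})+J_{s_N}[\xi]-M\sum_{k<N}|\hat X_{s_{k+1}}-\hat X_{s_k}|^2\Big).
\]
By Lemmas \ref{L:comp} and \ref{L:stab}, this is at least $V-C\Delta^{1/3}$. Therefore
\begin{equation}\label{V0}
\bar V_0(x_0,z_0)\ge V-C\Delta^{1/3}.
\end{equation}

\emph{Step 4: comparison with the recursion.} We prove by backward induction that
\begin{equation}\label{ind}
U_k(\xi,i)\ge\bar V_k(\xi,z)-e_k\quad\text{for all }z\in\square_i,\qquad e_k=C\eta+C(N-k)\Delta\mathcal E .
\end{equation}
For $k=N$ this holds because $h$ is Lipschitz. The cap $\|h\|_\infty$ in \eqref{rec} is harmless, since $\bar V_k\le\|h\|_\infty$.

Fix $\xi,i,j$ and $z\in\square_i$. For each $z'\in\square_j$, some point of $\mathcal P$ lies within $C\Delta^2$ of $\nabla_x\bar V_{k+1}(\xi,z')$. By the pigeonhole principle, one point $p$ works for all $z'$ in a Borel set $B\subset\square_j$ with $|B|\ge|\square_j|/\#\mathcal P$. Taylor's formula gives
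\begin{equation}\label{taylor}
|\bar V_{k+1}(\xi+d,z')-\bar V_{k+1}(\xi,z')-p\cdot d|\le M|d|^2+C\Delta^4\qquad(z'\in B,\ d\in\R^m).
\end{equation}
With the induction hypothesis, this yields
\[
w_k(\xi,p,j)\ge\bar V_{k+1}(\xi,z')-e_{k+1}-C\Delta^4\qquad(z'\in B).
\]
Next apply \eqref{harn} with $t=\Delta$ and $s=\Delta^2$. Since $|p|^2\le\Delta^{-2/3}$ and $\#\mathcal P\le\Delta^{-C}$,
\[
e^{-I(\xi,p,i,j)/\eps}\le Ce^{C\Delta^{4/3}/\eps}\,|\square_j|\inf_{z'\in\square_j}k_{\Delta'}(z,z')\le e^{C\Delta\mathcal E/\eps}\int_Bk_{\Delta'}(z,z')\,dz' .
\]
Multiply the last two bounds. Then use \eqref{taylor} in the other direction, followed by \eqref{super}:
\begin{align*}
e^{-(I(\xi,p,i,j)+w_k(\xi,p,j))/\eps}&\le e^{(e_{k+1}+C\Delta\mathcal E)/\eps}\,\E^\xi_z\big[e^{-(p\cdot D+\bar V_{k+1}(\xi,Z))/\eps};\,Z\in B\big]\\
&\le e^{(e_{k+1}+C\Delta\mathcal E)/\eps}\,e^{-\bar V_k(\xi,z)/\eps}.
\end{align*}
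Such a $p$ exists for every $j$, so \eqref{ind} follows. Finally, \eqref{ind} with $k=0$ and \eqref{V0} give the second inequality in \eqref{two}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:ext}]
In the first case, let $h'(x)=\inf_{x'}\{h(x')+|x-x'|/s\}$. Then $h'\le h$, and $h'\to h$ locally uniformly as $s\to0$. Lemma \ref{L:gauss}, the boundedness of the coefficients and the Cauchy--Schwarz inequality give $\P(|X_T-x_0|>R)\le e^{(C-R^2/C)/\eps}$. Hence $\theta'=\E e^{-h'(X_T)/\eps}$ satisfies $\limsup\eps\log(\theta'/\theta)\le\eta/4$ for small $s$.

In the second case, let $h'=s^{-1}\min\{1,s^{-1}\operatorname{dist}(\cdot,A)\}$. Then $1_A\le e^{-h'/\eps}\le1_{A^s}+e^{-1/(s\eps)}$, and the same bound on $\theta'/\theta$ follows.

In both cases, $Q$ is at most the second moment of the estimator of $\theta'$. Apply Theorem \ref{T:main} to $h'$ with $N$ large.
\end{proof}

\section{The range of validity of the corrector-based scheme}\label{S:corr}

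In this section and the next, $Q$ refers to the control \eqref{ucorr}, and $\delta=\delta(\eps)\to0$.

\begin{theorem}\label{T:pos}
Assume Condition \ref{C3}, let $\delta^2/\eps\le\rho\le\delta^2/\eps^2$, and suppose that
\begin{equation}\label{thr}
\frac{(\eps/\delta)^n}{\log(1/\delta)}\to\infty .
\end{equation}
Then, for almost every $\gamma$, the process $X$ satisfies the large deviations principle in $C([0,T];\R^m)$ with rate function $S$. Moreover, for every bounded continuous $h$ and every regular $\bar U$,
\[
\lim_{\eps\to0}-\eps\log Q=\bar U(0,x_0)+\inf_\phi\Big\{S(\phi)+2h(\phi_T)-\bar U(T,\phi_T)+\int_0^T\big[\partial_t\bar U+H(\cdot,\nabla_x\bar U)\big](t,\phi_t)\,dt\Big\}.
\]
In particular, \eqref{claim} holds if $\bar U$ is a subsolution.
\end{theorem}

\begin{theorem}\label{T:neg}
Let $n\ge1$. Consider either of the following situations.
\begin{enumerate}
\item The function $\delta(\eps)$ satisfies $\liminf(\eps/\delta)^n/\log(1/\delta)<\infty$, and the medium is required to satisfy Condition \ref{C3}.
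\item The function $\delta(\eps)$ is arbitrary with $\eps/\delta\to\infty$, and the medium is required to be stationary and mixing.
\end{enumerate}
There are such a medium, a bounded Lipschitz $h\ge0$, and a regular subsolution with $\bar U(0,x_0)=G(0,x_0)$, for which almost surely
\[
\liminf_{\eps\to0}-\eps\log\theta<G(0,x_0),\qquad\limsup_{\eps\to0}\eps\log\frac Q{\theta^2}\ge\frac1{32},
\]
and \eqref{claim} fails. The coefficients are smooth with bounded derivatives, $b=0$, and both diffusion matrices are the identity.
\end{theorem}

Thus \eqref{thr} is necessary and sufficient for \eqref{claim} to hold for all media that satisfy Condition \ref{C3}. Theorem \ref{T:main} applies to the systems of Theorem \ref{T:neg}, which we construct in Section \ref{S:ex}.

Call a family of events \emph{negligible} if $\eps\log$ of their probability tends to $-\infty$. Since $\E^0(d\P/d\P^0)^2\le e^{C/\eps}$, an event that is negligible for $\P^0$ is negligible for $\P$. For two processes, write $\mathcal A\simeq\mathcal B$ if $\{\sup_{t\le T}|\mathcal A_t-\mathcal B_t|>\eta\}$ is negligible for every $\eta>0$. Let $\Phi_x(y)$ denote any entry of
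\[
c(x,y)+\nabla\chi_\rho(y)g(x,y)-r(x)\qquad\text{or}\qquad(\sigma+\nabla\chi_\rho\tau)(\sigma+\nabla\chi_\rho\tau)^T(x,y)-q(x).
\]
The following lemma is proved in Appendix \ref{B}.

\begin{lemma}\label{L:avg}
Under the hypotheses of Theorem \ref{T:pos}, for almost every $\gamma$ we have $\delta|\chi_\rho|\le C\sqrt\eps$ and $\ell\rho\chi_\rho(Y)\simeq0$. Moreover, for all $\lambda\ge1$, $x\in\R^m$ and $0\le t'<t\le T$,
\begin{align}
\limsup_{\eps\to0}\eps\log\E^0\exp\Big\{\frac\lambda\eps\int_{t'}^t(1+|\nabla\chi_\rho(Y_s)|^2)\,ds\Big\}&\le C\lambda(t-t'),\label{avg1}\\
\limsup_{\eps\to0}\eps\log\E^0\exp\Big\{\pm\frac\lambda\eps\int_{t'}^t\Phi_x(Y_s)\,ds\Big\}&\le0 .\label{avg2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:pos}]
We work along an arbitrary sequence $\eps\to0$. Let $\tilde X=X+\delta\chi_\rho(Y)$, so that $|\tilde X-X|\le C\sqrt\eps$. It\^o's formula gives
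\[
d\tilde X=(c+\nabla\chi_\rho\,g+\ell\rho\chi_\rho)\,dt+d\mathcal M,\qquad d\mathcal M=\sqrt\eps\,\Sigma\,dW .
\]
By \eqref{avg1} and Chebyshev's inequality with $\lambda\to\infty$, the integral in \eqref{avg1} exceeds $2C(t-t')$ only on a negligible event.

Divide $[0,T]$ into intervals of length $s$. The exponential martingale inequality shows that, for small $s$, the process $X$ oscillates by more than $\eta$ on one of them with probability at most $e^{-\eta^2/(Cs\eps)}$, once $\eps$ is small. Hence $X$ is exponentially tight.

We have $|\Phi_x|\le C(1+|\nabla\chi_\rho|^2)$ and $|\Phi_x-\Phi_{x'}|\le C|x-x'|(1+|\nabla\chi_\rho|^2)$. On a compact set of paths, approximate $X$ by step functions with values in a finite set, and apply \eqref{avg2} on each step. For every continuous function $\varphi$, this gives
\begin{equation}\label{avg3}
\int_0^t\varphi(s,X_s)\Phi_{X_s}(Y_s)\,ds\simeq0,\qquad\text{and hence}\qquad\mathcal M_t\simeq X_t-x_0-\int_0^tr(X_s)\,ds .
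\end{equation}

The large deviations principle now follows as in \cite{LP}; we recall the argument. For a Lipschitz path $p$, let
\[
\mathcal Z^p=\exp\Big\{\frac1\eps\int_0^Tp\cdot d\mathcal M-\frac1{2\eps}\int_0^T|\Sigma^Tp|^2dt\Big\},\qquad\Gamma_p(\phi)=\int_0^Tp\cdot(d\phi-r(\phi)dt)-\frac12\int_0^Tp\cdot q(\phi)p\,dt .
\]
Integration by parts shows that $\Gamma_p$ is continuous and, by \eqref{avg3}, that $\eps\log\mathcal Z^p\simeq\Gamma_p(X)$. Since $\E\mathcal Z^p=1$ and $\sup_p\Gamma_p(\phi)=S(\phi)$ when $\phi_0=x_0$, the local upper bound follows.

For smooth $\phi$ with $\phi_0=x_0$, take $p=q(\phi)^{-1}(\dot\phi-r(\phi))$, so that $\Gamma_p(\phi)=S(\phi)$. By \eqref{avg1}, $\E(\mathcal Z^p)^2\le e^{C_p/\eps}$. Thus \eqref{avg3} remains valid under $\mathcal Z^p\,d\P$. Under this measure, $X$ converges in probability to the solution of $\dot x=r(x)+q(x)p$, which is $\phi$. This gives the local lower bound at smooth paths. It extends to all paths with $S<\infty$ by approximation in $H^1$. Exponential tightness completes the proof of the large deviations principle.

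For the second moment, apply It\^o's formula to $\bar U(t,\tilde X_t)$ and use \eqref{avg3}:
\begin{align*}
\eps\log\frac{d\P}{d\bar\P}&=\int_0^T\nabla_x\bar U(t,X_t)\cdot d\mathcal M_t+\frac12\int_0^T|\Sigma^T\nabla_x\bar U(t,X_t)|^2dt\\
&\simeq\bar U(T,X_T)-\bar U(0,x_0)-\int_0^T\big[\partial_t\bar U+H(\cdot,\nabla_x\bar U)\big](t,X_t)\,dt .
\end{align*}
The last expression is a continuous functional of $X$. By \eqref{avg1} and the boundedness of $\nabla_x\bar U$, we also have $\limsup\eps\log\E(d\P/d\bar\P)^2<\infty$. The contraction principle, exponential equivalence and Varadhan's lemma \cite[Theorems 4.2.1, 4.2.13 and 4.3.1]{DZ}, applied to \eqref{girs}, give the stated limit.
\end{proof}

\section{An example in which the corrector-based scheme fails}\label{S:ex}

We prove Theorem \ref{T:neg}. Take $m=T=1$, $x_0=0$, $y_0=0$, and
\[
dX_t=c(Y_t)\,dt+\sqrt\eps\,dW^1_t,\qquad Y_t=\frac{\sqrt\eps}\delta B_t .
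\]
Here $W^1$ and $B$ are independent Wiener processes, and $c$ is a smooth stationary field with $|c|\le1$ and mean zero. Then $\chi_\rho=0$, $r=0$ and $q=1$.

\subsection{The media}
We construct a constant $s>0$ and a sequence $\eps_k\to0$ with the following property. Almost surely, for all large $k$,
\begin{equation}\label{trap}
c=1\text{ on a ball of radius }s\ell_k\text{ whose centre lies in }B_{1/\delta_k}.
\end{equation}

In case (1), let $c(y)=\sum_i\omega_i\phi(y+\upsilon-i)$. The $\omega_i$ are fair signs, and the translates of $\phi\in C_c^\infty$, $\phi\ge0$, form a partition of unity. Choose $\eps_k$ with $\delta_k\le1/k$ and $\ell_k^n\le K_1\log(1/\delta_k)$. Condition on $\upsilon$. The probability that $c=1$ on a given ball of radius $s\ell_k$ is at least $2^{-C(s\ell_k+1)^n}$, which is at least $\delta_k^{1/4}/C$ if $s$ is small. We can place $C^{-1}(\delta_k(\ell_k+1))^{-n}$ such balls with centres in $B_{1/\delta_k}$ so that these events are independent. For large $k$, all of them fail with probability at most $\exp(-\delta_k^{-1/2})$. The Borel--Cantelli lemma gives \eqref{trap}.

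In case (2), choose $\eps_k$ with $\ell_k\ge1$ and $\sum_kk\eps_k^n$ small. Take independent Poisson processes of intensities $k\delta_k^n$, and place a ball of radius $2\ell_k$ at each point of the $k$th one. Let $\mathcal O$ be the union of these balls. Then
\[
\pi_0=\nu(0\in\mathcal O)\le C\sum_kk\delta_k^n\ell_k^n=C\sum_kk\eps_k^n\le\tfrac12 .
\]
Let $c$ be the mollification of $(1_{\mathcal O}-\pi_0)/(1-\pi_0)$ at scale one. This field is a shift-covariant function of a marked Poisson process, so it is mixing. The $k$th process misses $B_{1/\delta_k}$ with probability at most $e^{-k/C}$. Hence \eqref{trap} holds with $s=1$.

From now on, $\eps$ runs along this sequence. In the variable $Z=\sqrt\eps B$, the ball in \eqref{trap} has radius $s\eps$ and its centre is within distance one of the origin. The process $Z$ lies in the concentric ball of half the radius at time $1/4$ with probability at least $e^{-C/\eps}$. It then stays in the full ball until time $1$ with probability at least $e^{-C/(s^2\eps)}$. So, for a deterministic constant $K_0$,
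\begin{equation}\label{K0}
\P(\mathcal C\ge\tfrac12)\ge e^{-K_0/\eps},\qquad\mathcal C=\int_0^1c(Y_t)\,dt .
\end{equation}

\subsection{The estimator}
Let $\lambda=4K_0+1$ and $K=\lambda(\lambda+2)+1$. Let $\Upsilon$ be smooth, with $0\le\Upsilon'\le1$, with $\Upsilon(x)=x$ for $x\le K-1$, and constant for $x\ge K$. Put
\[
h(x)=\min\{\lambda(\lambda-x)^+,K\},\qquad\bar U(t,x)=\Upsilon\big(\lambda(\lambda-x)-\tfrac12\lambda^2(1-t)\big).
\]
Then $\partial_t\bar U-\frac12(\partial_x\bar U)^2=\frac12\lambda^2\Upsilon'(1-\Upsilon')\ge0$ and $\bar U(1,\cdot)\le h$. Thus $\bar U$ is a regular subsolution, and $\bar U(0,0)=G(0,0)=\lambda^2/2$. The control acts only on $W^1$, and it equals $\lambda$ while $X\ge-2$.

The function $\Theta(x)=\E e^{-h(x+\sqrt\eps W^1_1)/\eps}$ is nondecreasing, and $\theta=\E\,\Theta(\mathcal C)$. Laplace's method gives
\[
\eps\log\Theta(x)=-\tfrac12(\lambda-x)^2+o(1)\qquad\text{uniformly in }x\in[0,1].
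\]
By \eqref{K0}, $\theta\ge e^{-K_0/\eps}\Theta(1/2)$. This is exponentially larger than $\Theta(1/4)$, because $\lambda/4-3/32>K_0$. Consequently, along the sequence,
\begin{equation}\label{ex1}
\limsup-\eps\log\theta\le\tfrac12(\lambda-\tfrac14)^2<G(0,0),\qquad\E[\Theta(\mathcal C);\,\mathcal C\ge\tfrac14]\ge\theta/2 .
\end{equation}

Condition on $B$, and suppose that $\mathcal C\ge1/4$. For $0<\eta<1$, restrict the expectation in \eqref{girs} to the event
\[
\sup_{t\le1}|\sqrt\eps\,W^1_t-(\lambda-\mathcal C)t|\le\eta .
\]
Its conditional probability is at least $\frac12\exp\{-[\frac12(\lambda-\mathcal C)^2+\lambda\eta]/\eps\}$ for small $\eps$. On this event $X\ge-2$ and $h(X_1)\le\lambda\eta$, and
\[
\eps\log\frac{d\P}{d\bar\P}\ge\tfrac12\lambda^2-\lambda(\lambda-\mathcal C)-\lambda\eta .
\]
Observe that $-\frac12(\lambda-\mathcal C)^2+\frac12\lambda^2-\lambda(\lambda-\mathcal C)=-(\lambda-\mathcal C)^2+\frac12\mathcal C^2$. Let $\eta\to0$, and use the Cauchy--Schwarz inequality and \eqref{ex1}:
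\[
Q\ge e^{(1/32-o(1))/\eps}\,\E[\Theta(\mathcal C)^2;\,\mathcal C\ge\tfrac14]\ge\tfrac14e^{(1/32-o(1))/\eps}\,\theta^2 .
\]
Together with \eqref{ex1}, this gives $\limsup-\eps\log Q<2G(0,0)$ along the sequence. Theorem \ref{T:neg} follows.\qed

\section{Conclusions}

Logarithmically optimal importance sampling for \eqref{main} does not require homogenization. A finite table of cell problems suffices for every environment and every $\delta$. The simpler scheme based on the corrector remains valid for media generated by independent variables precisely in the range \eqref{thr}.

Several questions remain open. We have assumed that $\beta$ is bounded, and we do not treat a general $b\in\mathcal H^{-1}$. We obtain logarithmic optimality, not bounded relative error, and we do not claim that the exponent $1/3$ is sharp. Finally, the cell problems are assumed to be solved exactly, as the corrector equation is in \cite{S}. Their number is independent of $\delta$, but the cost of solving each one grows as $\delta\to0$.

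\appendix
\section{Estimates for the frozen dynamics}\label{A}

\begin{proof}[Proof of Lemma \ref{L:gauss}]
Use the variables $s=t/\eps$ and $\zeta=y/\ell=z/\eps$. By Condition \ref{C2}, equation \eqref{cell} becomes
\begin{equation}\label{div}
\mu\,\partial_s\psi=\nabla\cdot(a\nabla\psi+A_1\psi)+A_2\cdot\nabla\psi+A_0\psi,
\end{equation}
where
\[
A_1=-\beta p,\qquad A_2=\beta p+\mu(g-\tau\sigma^Tp),\qquad A_0=\mu(\tfrac12|\sigma^Tp|^2-p\cdot c).
\]
With $\lambda=1+|p|$, we have $|A_1|+|A_2|\le C\lambda$ and $|A_0|\le C\lambda^2$, whatever $\ell$ is.

We use the parabolic Harnack inequality for bounded measurable coefficients; see \cite{AS} for $\mu=1$ and \cite{LSC} for general $\mu$. After scaling, it says that a nonnegative weak solution of \eqref{div} on $(0,\infty)\times\R^n$ satisfies
\begin{equation}\label{PHI}
\psi(s,\zeta)\le C\psi(s+R^2,\zeta')\qquad\text{if }\ |\zeta-\zeta'|\le R\le\min\{\sqrt s,\lambda^{-1}\}.
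\end{equation}
Chaining \eqref{PHI} along a segment gives
\[
\psi(s,\zeta)\le\psi(s+s',\zeta')\exp\big\{C(1+s'/s+\lambda^2s'+|\zeta-\zeta'|^2/s')\big\}.
\]
The kernel $k$ solves \eqref{div} in its first spatial variable. In its second, $k/\mu$ solves the adjoint equation, which has the same form. Applying the last inequality once in each variable proves \eqref{harn}.

Now take $\varphi=1$, fix $(s,\zeta_0)$, and let $R=\min\{\sqrt s,\lambda^{-1}\}$. Testing \eqref{div} with $\psi e^{-|\zeta-\zeta_0|/R}$ shows that $\int\mu\psi^2e^{-|\zeta-\zeta_0|/R}d\zeta$ grows at exponential rate at most $CR^{-2}$. Its initial value is at most $CR^n$. By \eqref{PHI},
\[
\psi(s,\zeta_0)\le C\inf_{B_R(\zeta_0)}\psi(s+R^2,\cdot)\le Ce^{Cs/R^2}\le Ce^{C\lambda^2s}.
\]
That is, $\E^\xi_ze^{-p\cdot D_t/\eps}\le Ce^{C(1+|p|^2)t/\eps}$. Integrate this against a centred Gaussian law for $p$ whose variance is a small multiple of $\eps/t$. This proves \eqref{gauss} for $D_t$.

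The increment $Z_t-z$ has the same form as $D_t$, with $(f,g,\tau,a)$ in place of $(b,c,\sigma,\beta)$, so it obeys the same bound. The Cauchy--Schwarz inequality combines the two. The remaining cases follow by taking $g=0$ and $c-\sigma v$ in place of $c$, or by taking $c=\sigma=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:comp}]
Let $\varrho=e^{-F_1/\eps}/\E^0e^{-F_1/\eps}$. Then $\E^0\varrho^2\le\E^0e^{-2F_1/\eps}\,(\E^0e^{F_1/\eps})^2\le e^{2K/\eps}$. By Jensen's inequality, H\"older's inequality, and interpolation between $L^1$ and $L^2$,
\[
\mathcal L(F_2)-\mathcal L(F_1)\le\E^0[\varrho(F_2-F_1)]\le\|\varrho\|_{L^{1/(1-\eps)}}\|F_2-F_1\|\le(\E^0\varrho^2)^\eps\,\|F_2-F_1\|.
\]
Exchanging $F_1$ and $F_2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:stab}]
Apply \eqref{gauss} conditionally on each step. Since $\eps\le\Delta$, the resulting $N$ factors have product at most $e^{C/\eps}$. This is the exponential bound on $\mathcal R$. For any $\mathcal A\ge0$ we have $\|\mathcal A\|\le(\E^0e^{\mathcal A/\eps})^\eps$. Hence $\|\mathcal R\|\le C\Delta$, and in the same way $\|\hat X_t-\hat X_{s_k}\|\le C\sqrt\Delta$ for $t\in[s_k,s_{k+1}]$.

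The Burkholder--Davis--Gundy constant in $L^{1/\eps}$ is $O(\eps^{-1/2})$, so
\[
\Big\|\sqrt\eps\int_0^t\mathcal A_s\,dW^0_s\Big\|^2\le C\int_0^t\|\mathcal A_s\|^2ds .
\]
The singular term $\ell\int b(Y)$ cancels in $X-\hat X$. For $t\le T$, the Lipschitz bounds therefore give
\[
\|X_t-\hat X_t\|^2+\|J_t[X]-J_t[\xi]\|^2\le C\eta^2+C\int_0^t\|X_s-\xi_s\|^2ds\le C(\eta^2+\Delta)+C\int_0^t\|X_s-\hat X_s\|^2ds .
\]
Gronwall's lemma gives the claim at time $T$. The interval $[T,s_N]$ has length at most $2T\Delta$ and meets a bounded number of steps. It contributes at most $C\sqrt\Delta$.
\end{proof}

\section{Estimates for the corrector}\label{B}

We assume the hypotheses of Theorem \ref{T:pos}. Below, $\alpha>0$ is a small exponent depending only on $n$ and $\Lambda$, and $K$ denotes finite constants that may depend on $\gamma$.

For $R\ge1$, let $\chi^R=\chi_{R^{-2}}$ and $w(\zeta)=R^{-1}\chi^R(y+R\zeta)$. Then
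\[
\mu w-\nabla\cdot(a\nabla w)=\nabla\cdot\beta,
\]
with coefficients evaluated at $y+R\zeta$. The energy estimate holds with the weight $e^{-s_*|\zeta|}$ for a small fixed $s_*>0$. Together with the De Giorgi--Nash and Meyers \cite{Me} estimates, it gives
\begin{equation}\label{reg}
\|w\|_{C^\alpha(\R^n)}+\sup_\zeta\|\nabla w\|_{L^{2+\alpha}(B_1(\zeta))}\le C .
\end{equation}
In particular, $|\chi_\rho|\le C\rho^{-1/2}\le C\sqrt\eps/\delta$. Interior estimates for $L$ then give $|\nabla\chi_\rho|\le C/\delta$.

Let $\Theta(R,y)$ denote either $w(0)$ or $\int\phi(\zeta)\,\mathcal Q(y+R\zeta,\nabla w(\zeta))\,d\zeta$. Here $\phi\in C^1_c$, and $\mathcal Q$ is a polynomial of degree at most two whose coefficients are local fields. Constants may depend on $\phi$ and $\mathcal Q$.

\begin{lemma}\label{L:conc}
Put $e(R,y)=(R^{-n}\log(2+R+|y|))^\alpha$. Almost surely, for all $R\in2^{\mathbb N}$ and $y\in\R^n$,
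\[
|\Theta(R,y)-\E^\nu\Theta(R,y)|\le Ke(R,y),\qquad|\chi^R(y)|\le KR\,e(R,y).
\]
The same holds with $a$ in place of $\beta$.
\end{lemma}

\begin{proof}
By \eqref{reg}, moving $y$ by a bounded amount changes $\Theta$ by at most $CR^{-\alpha}$. So we may take $\upsilon=0$ and $y\in\Z^n$. For two configurations, let
\[
d(\omega,\omega')=R^{-n}\sum_ie^{-s_*|i-y|/R}\,1_{\omega_i\ne\omega'_i}.
\]
Their coefficients differ only on a set $E$ with $\int_Ee^{-s_*|\zeta|}d\zeta\le Cd$. The energy estimate for $w-w'$, H\"older's inequality and \eqref{reg} give, after decreasing $\alpha$,
\[
\int e^{-s_*|\zeta|}\big(|w-w'|^2+|\nabla(w-w')|^2\big)\le C\int_Ee^{-s_*|\zeta|}(1+|\nabla w'|^2)\le Cd^{\,\alpha}.
\]
Using \eqref{reg} again and decreasing $\alpha$, we obtain $|\Theta(\omega)-\Theta(\omega')|\le Cd^{\,\alpha}$.

The squares of the weights in $d$ sum to at most $CR^{-n}$. By concentration for weighted Hamming distances \cite{McD}, the $t$-neighbourhood of a set of probability at least $1/2$ has probability at least $1-2e^{-t^2R^n/C}$. We apply this to finitely many coordinates and pass to the limit. Thus
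\[
\nu\big(|\Theta-\operatorname{median}\Theta|>Ct^\alpha\big)\le4e^{-t^2R^n/C}.
\]
The median is within $CR^{-n\alpha/2}$ of the mean. Take $t^2$ to be a large multiple of $R^{-n}\log(2+R+|y|)$, apply the Borel--Cantelli lemma over $(R,y)$, and decrease $\alpha$. This proves the first bound.

Finally, test the equation for $w$ against a function of integral one and take expectations. By stationarity, $\E^\nu[\mu w(0)]=0$. Hence $|\E^\nu w(0)|\le C\,\E^\nu|w(0)-\E^\nu w(0)|\le Ce(R,0)$, and the second bound follows.
\end{proof}

We fix $\gamma$ for which Lemma \ref{L:conc} holds for a countable dense family of $\phi$ and for the countably many $\mathcal Q$ used below.

\begin{lemma}\label{L:meso}
Let $x\in\R^m$ and $\phi\in C_c$. As $\eps\to0$, uniformly in $|y|\le\delta^{-4}$,
\begin{gather}
\ell^{-1}\osc_{B_\ell(y)}\chi_\rho+\ell\rho|\chi_\rho(y)|\to0,\label{m1}\\
\ell^{-n}\int_{B_\ell(y)}|\nabla\chi_\rho|^2\le C,\qquad\int\phi(\zeta)(\mu\Phi_x)(y+\ell\zeta)\,d\zeta\to0 .\label{m2}
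\end{gather}
\end{lemma}

\begin{proof}
All estimates below are uniform on any fixed multiple of the ball $|y|\le\delta^{-4}$. Choose $R_0\in2^{\mathbb N}$ with $\ell/2<R_0\le\ell$. Let $R_j=2^jR_0$, and let $j_*$ be the last index with $R_j\le\rho^{-1/2}$. For $j\le j_*$, condition \eqref{thr} gives
\[
e(R_j,y)\le Ce_j,\qquad e_j:=(R_j^{-n}\log(1/\delta))^\alpha=2^{-jn\alpha}e_0,\qquad e_0\to0 .
\]

\emph{Step 1: improvement of oscillation.} We claim that there is $\vartheta\in2^{-\mathbb N}$ with the following property for small $\eps$. If $R=R_j$ with $j\le j_*$, and if $\osc\psi\le1$ and $|L\psi|\le R^{-2}$ on $B_R(y)$, then
\[
\osc_{B_{\vartheta R}(y)}\psi\le\vartheta^{1-\alpha/2}.
\]

Consider any sequence of such $(\eps,R,y)$ with $\eps\to0$. Along a subsequence, $a(y+R\,\cdot)$ H-converges to a uniformly elliptic field $a^*$ \cite{MT}. This means that local weak $H^1$ limits of solutions, with right sides converging in $H^{-1}$, solve the equation for $a^*$, and that the fluxes converge weakly.

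Apply Lemma \ref{L:conc} with $\beta=a$, and let $\mathbf e_i$ be the coordinate vectors. Then $w_i\to0$ locally uniformly, and $\nabla\cdot a(\mathbf e_i+\nabla w_i)=\mu w_i\to0$. Along a further subsequence, the fluxes $a(\mathbf e_i+\nabla w_i)$ converge weakly to constants, because their expectations are bounded and independent of $\zeta$. So $a^*$ is constant.

By De Giorgi's estimate, the rescaled functions $\psi$, normalized to vanish at the centre, converge locally uniformly along a subsequence. The limit solves a constant coefficient equation with bounded right side. Its oscillation on $B_\vartheta$ is therefore at most $C\vartheta$. Choosing $\vartheta$ with $C\vartheta<\vartheta^{1-\alpha/2}$ proves the claim by contradiction.

\emph{Step 2: summation over scales.} Put $\hat\chi_j=\chi^{R_{j+1}}-\chi^{R_j}$ for $j<j_*$, and $\hat\chi_{j_*}=\chi_\rho-\chi^{R_{j_*}}$. For some $\rho'\in[R_j^{-2}/4,R_j^{-2}]$,
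\[
(\rho'-L)\hat\chi_j=(R_j^{-2}-\rho')\chi^{R_j}.
\]
Represent $\hat\chi_j$ by the resolvent of the diffusion generated by $L$. This diffusion has bounded coefficients, and the bound on $\chi^{R_j}$ in Lemma \ref{L:conc} grows only logarithmically in $y$. Hence
\[
|\hat\chi_j|+R_j^2|L\hat\chi_j|\le KR_je_j .
\]
Iterating Step 1 from scale $R_j$ down to scale $\ell$ gives $\osc_{B_{2\ell}(y)}\hat\chi_j\le K2^{-j(1-\alpha/2)}R_je_j$. Summing over $j$,
\[
\osc_{B_{2\ell}(y)}(\chi_\rho-\chi^{R_0})\le K\ell\sum_j2^{j\alpha/2}e_j\le K\ell e_0,\qquad|\chi_\rho|\le K\rho^{-1/2}e_0 .
\]
Since $|\chi^{R_0}|\le K\ell e_0$ and $\ell\sqrt\rho\le1$, this proves \eqref{m1}.

We also have $L(\chi_\rho-\chi^{R_0})=\rho\chi_\rho-R_0^{-2}\chi^{R_0}=o(1/\ell)$. Caccioppoli's inequality gives
\[
\ell^{-n}\int_{B_\ell(y)}|\nabla(\chi_\rho-\chi^{R_0})|^2\to0 .
\]
So it suffices to prove \eqref{m2} with $\chi^{R_0}$ in place of $\chi_\rho$. The first bound is then \eqref{reg}. For rational $x$, the second follows from Lemma \ref{L:conc}, because the expectation of $\mu\Phi_x$ tends to zero by the definition of $r$ and $q$. The first bound extends it to all $x$, and makes it uniform over compact families of test functions, such as $\phi(R_0\,\cdot/\ell)$.
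\end{proof}

\begin{proof}[Proof of Lemma \ref{L:avg}]
The bound on $\delta\chi_\rho$ was noted after \eqref{reg}. Under $\P^0$, the process $Z$ has drift at most $C/\delta$. So $Y$ leaves $B_{\delta^{-3}}$ before time $T$ with probability at most $Ce^{-\delta^{-4}/(C\eps)}$. With \eqref{m1}, this gives $\ell\rho\chi_\rho(Y)\simeq0$.

The integrands in \eqref{avg1} and \eqref{avg2} are at most $C\delta^{-2}$, so the exit event contributes nothing to those bounds. We may therefore multiply the integrands by $\varphi(\delta^3y)$, where $0\le\varphi\le1$ is smooth, equals one on $B_1$, and is supported in $B_2$. Call the truncated integrands $\mathcal G$ and $\Phi$. Then $|\Phi|\le C\mathcal G$. The bounds \eqref{m2} hold for them uniformly in all $y$, since the cutoff varies by $o(1)$ on scale $\ell$. In the rest of the proof, $\E^0_y$ refers to $Y_0=y$.

By It\^o's formula,
\[
\frac1{\sqrt\eps}\int_0^t\nabla\chi_\rho\,\tau\,dW^0=\frac{\chi_\rho(Y_t)-\chi_\rho(Y_0)}\ell+\frac\ell\eps\int_0^tb(Y_s)\,ds-\frac1\eps\int_0^t\ell\rho\chi_\rho(Y_s)\,ds .
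\]
Let $t=\eps s$ with $s\le1$, and let $|Y_0|\le2\delta^{-3}$. By Lemma \ref{L:gauss}, the middle term on the right has second moment at most $Cs$, and $\E^0|Y_t-Y_0|^2\le C\ell^2$. By \eqref{m1}, the other two terms tend to zero in $L^2$; leaving $B_{\delta^{-4}}$ is again too unlikely to contribute. The It\^o isometry and the strong Markov property give
\begin{equation}\label{kato}
\sup_y\E^0_y\,\frac1\eps\int_0^{\eps s}\mathcal G(Y_t)\,dt\le Cs+o(1)\qquad(s\le1).
\end{equation}
Take $s=1/(4C\lambda)$. For small $\eps$, Khasminskii's lemma gives
\[
\sup_y\E^0_y\exp\Big\{\frac\lambda\eps\int_0^{\eps s}\mathcal G(Y_t)\,dt\Big\}\le2 .
\]
The Markov property now yields \eqref{avg1}.

Let $\mathcal I_s=\eps^{-1}\int_0^{\eps s}\Phi(Y_t)\,dt$, and fix $s_0>0$. For $s\in[s_0,1]$, the density of $Y_{\eps s}/\ell$ with respect to $\mu\,d\zeta$ has a Gaussian upper bound and is H\"older continuous, uniformly in $\eps$ and $y$ \cite{LSC}. Thus \eqref{m2} implies that $\E^0_y\Phi(Y_{\eps s})\to0$ uniformly in $y$ and in $s\in[s_0,1]$. Use \eqref{kato} on $[0,s_0]$ and let $s_0\to0$ to obtain
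\[
\sup_y\sup_{s\le1}|\E^0_y\mathcal I_s|\to0 .
\]
By the Markov property and \eqref{kato}, uniformly in $y$,
\[
\E^0_y\mathcal I_1^2=2\,\E^0_y\int_0^1\Phi(Y_{\eps s})\,\E^0_{Y_{\eps s}}[\mathcal I_{1-s}]\,ds\to0 .
\]
Khasminskii's bound controls all exponential moments of $\mathcal I_s$, $s\le1$, uniformly. Hence $\sup_y\E^0_ye^{\pm\lambda\mathcal I_1}\to1$. Splitting $[t',t]$ into blocks of length $\eps$ and one shorter block proves \eqref{avg2}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ASm} S. N. Armstrong and C. K. Smart, Quantitative stochastic homogenization of convex integral functionals, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).
\bibitem{AT} S. N. Armstrong and H. V. Tran, Stochastic homogenization of viscous Hamilton--Jacobi equations and applications, arXiv:1310.1749.
\bibitem{AS} D. G. Aronson and J. Serrin, Local behavior of solutions of quasilinear parabolic equations, \emph{Arch. Rational Mech. Anal.} 25 (1967).
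\bibitem{AC} A. Asselah and F. Castell, Large deviations for Brownian motion in a random scenery, \emph{Probab. Theory Related Fields} 126 (2003), arXiv:math/0209160.
\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987).
\bibitem{CL} P. Chigansky and R. Liptser, Moderate deviations for a diffusion type process in random environment, arXiv:math/0609443.
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{DSW} P. Dupuis, K. Spiliopoulos and H. Wang, Importance sampling for multiscale diffusions, \emph{Multiscale Model. Simul.} 10 (2012), arXiv:1107.5448.
\bibitem{DW} P. Dupuis and H. Wang, Subsolutions of an Isaacs equation and efficient schemes for importance sampling, \emph{Math. Oper. Res.} 32 (2007).
\bibitem{GW} P. Glasserman and Y. Wang, Counterexamples in importance sampling for large deviations probabilities, \emph{Ann. Appl. Probab.} 7 (1997).
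\bibitem{HSWZ} C. Hartmann, C. Sch\"utte, M. Weber and W. Zhang, Importance sampling in path space for diffusion processes with slow-fast variables, arXiv:1502.07899.
\bibitem{He} T. Hesterberg, Weighted average importance sampling and defensive mixture distributions, \emph{Technometrics} 37 (1995).
\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.
\bibitem{KRV} E. Kosygina, F. Rezakhanlou and S. R. S. Varadhan, Stochastic homogenization of Hamilton--Jacobi--Bellman equations, \emph{Comm. Pure Appl. Math.} 59 (2006).
\bibitem{Kr} N. V. Krylov, On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients, \emph{Probab. Theory Related Fields} 117 (2000).
\bibitem{LSC} J. Lierl and L. Saloff-Coste, Parabolic Harnack inequality for time-dependent non-symmetric Dirichlet forms, arXiv:1205.6493.
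\bibitem{LS} P.-L. Lions and P. E. Souganidis, Homogenization of ``viscous'' Hamilton--Jacobi equations in stationary ergodic media, \emph{Comm. Partial Differential Equations} 30 (2005).
\bibitem{LP} R. Sh. Liptser and A. A. Pukhalskii, Limit theorems on large deviations for semimartingales, \emph{Stochastics Stochastics Rep.} 38 (1992).
\bibitem{McD} C. McDiarmid, Concentration, in \emph{Probabilistic Methods for Algorithmic Discrete Mathematics}, Springer, 1998.
\bibitem{MW} F. Merkl and M. V. W\"uthrich, Phase transition of the principal Dirichlet eigenvalue in a scaled Poissonian potential, \emph{Probab. Theory Related Fields} 119 (2001).
\bibitem{Me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963).
\bibitem{MT} F. Murat and L. Tartar, H-convergence, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997.
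\bibitem{S13} K. Spiliopoulos, Large deviations and importance sampling for systems of slow-fast motion, \emph{Appl. Math. Optim.} 67 (2013), arXiv:1202.5980.
\bibitem{SQ} K. Spiliopoulos, Quenched large deviations for multiscale diffusion processes in random environments, arXiv:1312.1731.
\bibitem{S} K. Spiliopoulos, Rare event simulation for multiscale diffusions in random environments, arXiv:1410.0386.
\bibitem{S17} K. Spiliopoulos, Importance sampling for metastable and multiscale dynamical systems, arXiv:1707.08868.
\bibitem{Yu} V. V. Yurinskii, Averaging of symmetric diffusion in a random medium, \emph{Siberian Math. J.} 27 (1986).
\end{thebibliography}

\end{document}
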